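\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sw}{\mathsf{w}}
\DeclareMathOperator{\Bes}{Bes}

\begin{document}
\title[Two weight Sobolev inequalities for arbitrary measures]{A two weight Sobolev testing theorem for fractional vector Riesz transforms and arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ and $\omega$ be arbitrary locally finite positive Borel measures on $\Rn$, and let $0<s,t<1$ and $0\le\alpha<n$. We prove that the $\alpha$-fractional vector Riesz transform is bounded from the homogeneous Sobolev space $W^{s}(\sigma)$ to $W^{t}(\omega)$ \emph{if and only if} three testing conditions hold. No doubling, Muckenhoupt, pivotal or energy condition is assumed, and common point masses are allowed. The same tests characterize boundedness of every smooth fractional Calder\'on--Zygmund operator under Muckenhoupt conditions which, for $s=t$, follow from the classical $A_{2}^{\alpha}$ condition. This answers a problem of Sawyer and Wick, who considered doubling measures and small $s=t$. One of our tests has no counterpart in their statement, and an example shows that it is needed even for weights between $1$ and $2$.
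\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two weight $L^{2}$ inequality for the Hilbert transform was characterized by Muckenhoupt and testing conditions in \cite{LaSaShUr}, \cite{Lac} and \cite{Hyt}. Li, Shen, Volberg and Wick \cite{LiShVoWi} have recently obtained a testing theorem for the vector Riesz transform in every dimension. Much less is known for Sobolev norms. For Lebesgue measure there are the criteria of Lemari\'e \cite{Lem} and M.~Meyer \cite{Mey}, and on domains those of \cite{PrTo} and \cite{DiGrWi}. The closest two weight work is that of Sawyer and Wick \cite[Theorem 2]{SaWi}. It concerns two doubling measures, and a smoothness index that is small in terms of their doubling constants. The operator there is the vector Riesz transform, or a smooth singular integral subject to pivotal side conditions. The case of general measures, including that of the Hilbert transform, is posed as \cite[Problem 4]{SaWi}.

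Here we characterize the Sobolev inequality for \emph{arbitrary} measures and \emph{all} indices between $0$ and $1$. We begin with the spaces. Cubes are half open, with sides parallel to the axes, and $|E|_{\mu}=\mu(E)$. A \emph{grid} $\cD$ is a translate of the standard dyadic grid $\cD_{0}$, and $\pi Q$ is the parent of $Q\in\cD$. For $Q,Q'\in\cD$ write $Q\sim Q'$ if $\ell(Q)=\ell(Q')$ and $Q'\subset3\pi Q\setminus3Q$. This relation is symmetric, and the products $Q\times Q'$ with $Q\sim Q'$ partition the complement of the diagonal in $\Rn\times\Rn$.

\begin{definition}
For a locally finite positive Borel measure $\mu$ and $0<s<1$, put
\[
d\Omega_{\mu,s}^{\cD}(x,x')\equiv\sum_{Q\sim Q'}\frac{\one_{Q}(x)\one_{Q'}(x')}{\ell(Q)^{2s}\,|Q\cup Q'|_{\mu}}\,d\mu(x)\,d\mu(x'),
\]
omitting terms with zero denominator. With $Df(x,x')\equiv f(x)-f(x')$, define the seminorm
\[
\|f\|_{W^{s}(\mu)}\equiv\|Df\|_{L^{2}(\Omega_{\mu,s}^{\cD_{0}})}.
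\]
\end{definition}

Up to constants this does not depend on the grid, by Lemma \ref{equiv} below. If $\mu$ is doubling, a comparison of the integrands gives
\[
\|f\|_{W^{s}(\mu)}^{2}\approx\iint\frac{|f(x)-f(x')|^{2}}{|x-x'|^{2s}}\,\frac{d\mu(x)\,d\mu(x')}{\big|B\big(\frac{x+x'}{2},\frac{|x-x'|}{2}\big)\big|_{\mu}},
\]
which is the norm of \cite{SaWi}.

Let $0\le\alpha<n$ and $m\equiv n-\alpha$. A \emph{smooth $\alpha$-fractional singular integral} $T^{\alpha}$ is given by a real Borel kernel, of class $C^{n+4}$ in $x$ off the diagonal, with
\begin{equation}\label{kernel}
|\nabla_{x}^{j}K^{\alpha}(x,y)|\le C_{CZ}|x-y|^{-m-j},\qquad0\le j\le n+4.
\end{equation}
No smoothness in $y$ is needed. The vector Riesz transform $\mathbf{R}^{\alpha}$ has kernel $\mathbf{K}(x-y)$, where $\mathbf{K}(z)=z/|z|^{m+1}$. Fix a smooth nondecreasing function $\psi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The \emph{truncations} of $T^{\alpha}$ have kernels
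\[
K(x,y)=\psi\Big(\frac{|x-y|}{\delta}\Big)\psi\Big(\frac{\Delta}{|x-y|}\Big)K^{\alpha}(x,y),\qquad0<\delta<\Delta<\infty,
\]
which satisfy (\ref{kernel}) uniformly. For such a kernel, and with $\Omega\equiv\Omega_{\omega,t}^{\cD}$, set
\[
T_{\sigma}f(x)\equiv\int K(x,y)f(y)\,d\sigma(y),\qquad T_{\Omega}^{\ast}g(y)\equiv\iint\big(K(x,y)-K(x',y)\big)g(x,x')\,d\Omega .
\]
Thus $T_{\Omega}^{\ast}$ is the adjoint of $DT_{\sigma}$. The dual norm $\|h\|_{W^{-s}(\sigma)}$ is the supremum of $|\int fh\,d\sigma|$ over compactly supported Lipschitz $f$ with $\|f\|_{W^{s}(\sigma)}\le1$.

As in \cite{SaWi}, all inequalities are required uniformly over the truncations, and we also require them uniformly over the grids. Let $\fN$ be the best constant in
\begin{equation}\label{norm}
\|T_{\sigma}f\|_{W^{t}(\omega)}\le\fN\|f\|_{W^{s}(\sigma)},\qquad f\in L^{2}(\sigma)\text{ with compact support}.
\end{equation}
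An indicator can have infinite Sobolev norm, so we test on cutoffs. Fix $0\le\chi\le1$ with $\sqrt{\chi}$ Lipschitz, and rescale it to functions $\chi_{Q}$ equal to $1$ on $4Q$ and to $0$ off $5Q$. Let $\mathcal{G}_{Q}$ be the linear span of the functions
\[
\one_{Q\times3Q}(x,x')\,p(x)\,Du(x,x'),
\]
where $p$ is a polynomial of degree at most $4n$, and $u$ is $T_{\sigma}1$, or $T_{\sigma}\chi_{Q}$, or a polynomial of degree at most $n+3$. The dimension of $\mathcal{G}_{Q}$ is bounded in terms of $n$. The \emph{testing constants} are the best constants in
\begin{align}
\|T_{\sigma}\chi_{Q}\|_{W^{t}(\omega)}&\le\fT\,\ell(Q)^{-s}\Big(\int\chi_{Q}\,d\sigma\Big)^{1/2},&&Q\in\cD,\label{test1}\\
\|T_{\Omega}^{\ast}g\|_{W^{-s}(\sigma)}&\le\fT^{\ast}\|g\|_{L^{2}(\Omega)},&&g=\one_{Q\times(3R)^{c}},\quad Q\subset R\text{ in }\cD,\label{test2}\\
\|T_{\Omega}^{\ast}g\|_{W^{-s}(\sigma)}&\le\fT^{\ast\ast}\|g\|_{L^{2}(\Omega)},&&g\in\mathcal{G}_{Q},\quad Q\in\cD.\label{test3}
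\end{align}
For $\mathbf{R}^{\alpha}$ each constant is the maximum over the $n$ components. Finally, the \emph{Muckenhoupt constant} $\cA$ is the least number such that, for all $Q\subset R$ in any grid,
\begin{align}
\iint_{Q\times3Q}|x-x'|^{2}\,d\Omega\ \int_{\Rn\setminus\frac32Q}\frac{d\sigma(y)}{|y-c_{Q}|^{2(m+1-s)}}&\le\cA,\label{M1}\\
\Omega\big(Q\times(3R)^{c}\big)\int_{15R\setminus\frac32Q}\frac{d\sigma(y)}{|y-c_{Q}|^{2(m-s)}}&\le\cA.\label{M2}
\end{align}

\begin{theorem}[Sobolev testing for arbitrary measures]\label{main}
Let $\sigma$ and $\omega$ be locally finite positive Borel measures on $\Rn$, and let $0\le\alpha<n$ and $0<s,t<1$.
\begin{enumerate}
\item The vector Riesz transform $\mathbf{R}^{\alpha}$ satisfies (\ref{norm}) if and only if it satisfies (\ref{test1}), (\ref{test2}) and (\ref{test3}). Moreover
\[
\fN\approx\fT+\fT^{\ast}+\fT^{\ast\ast}\qquad\text{and}\qquad\sqrt{\cA}\lesssim\fN .
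\]
\item Every smooth $\alpha$-fractional singular integral satisfies
\[
\fT+\fT^{\ast}+\fT^{\ast\ast}\lesssim\fN\lesssim\fT+\fT^{\ast}+\fT^{\ast\ast}+\sqrt{\cA}.
\]
If $s=t$, then $\cA\lesssim A_{2}^{\alpha}\equiv\sup_{Q}|Q|_{\sigma}|Q|_{\omega}\ell(Q)^{-2m}$.
\end{enumerate}
The implied constants depend only on $n,\alpha,s,t,C_{CZ}$ and the fixed cutoffs.
\end{theorem}

The Hilbert transform is the case $n=1$, $\alpha=0$ of part (1). Conditions (\ref{test1}) and (\ref{test2}) play the roles of the two testing conditions in \cite{SaWi}. Condition (\ref{test3}) applies the adjoint to pieces of $T_{\sigma}1$, in the manner of the Kerman--Sawyer test for Carleson measures \cite{KeSa}. Some such condition is unavoidable.

\begin{proposition}\label{example}
Let $\alpha=0$ and $0<s=t<\frac12$. There is a weight $1\le w\le2$ such that, for $d\sigma=w\,dx$ and $d\omega=dx$, the vector Riesz transform has $\fT+\fT^{\ast}+\cA<\infty$ and satisfies
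\begin{equation}\label{SWtests}
\|\mathbf{R}_{\sigma}\one_{I}\|_{W^{s}(\omega)}\lesssim\ell(I)^{-s}|I|_{\sigma}^{1/2},\qquad\|\mathbf{R}_{\omega}^{\ast}\one_{I}\|_{W^{-s}(\sigma)}\lesssim\ell(I)^{s}|I|_{\omega}^{1/2}
\end{equation}
for all cubes $I$, while $\fN=\infty$.
\end{proposition}

\begin{remark}
These measures have doubling constant at most $2^{n+1}$ for every $s$. Hence \cite[Theorem 2]{SaWi}, in which (\ref{SWtests}) is asserted to be sufficient, does not hold as stated, and Theorem \ref{main} corrects it as well as extending it. The paraproduct estimate in \cite[Subsection 6.1]{SaWi} requires control of the averages of $f$ throughout a corona, which pivotal stopping times do not provide. The mechanism of the example is classical: conditions on single cubes do not capture capacity; compare \cite{Ste} and \cite{Mey}.
\end{remark}

\begin{problem}
We do not know whether the polynomials in (\ref{test3}) can be removed for $\mathbf{R}^{\alpha}$, as they are in the $L^{2}$ theorem of \cite{LiShVoWi}.
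\end{problem}

The proof has four main steps.
\begin{enumerate}
\item We expand $f$ in Lipschitz bumps, each of which is a single polynomial on a dyadic cube. This is possible for every measure.
\item The measure $\Omega$ gives two separated cubes a mass proportional to the smaller of their $\omega$-masses. Because of this, (\ref{M1}) and (\ref{M2}) bound two positive operators, and these control everything except a paraproduct.
\item We split the cubes according to the growth of $\sigma$ along their ancestors, and modify the paraproduct so that it has bounded rank on each cube.
\item We apply the matrix Carleson embedding theorem of Culiuc and Treil \cite{CuTr}. Where $\sigma$ fails to double, an auxiliary measure lets us absorb the error in the test functions.
\end{enumerate}
Three of these devices occur in the $L^{2}$ proof in \cite[Sections 3 and 4]{LiShVoWi}: the comparison of a cube with its ancestors, separate estimates on the resulting subtrees, and the use of \cite{CuTr} to handle polynomials. We use no theorem from that paper, and our operators are not assumed to be bounded on $L^{2}$.

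\section{Preliminaries: Sobolev spaces and general measures}

All functions are real. We write $E_{B}^{\mu}f$ for the $\mu$-average of $f$ on $B$, taken to be $0$ if $|B|_{\mu}=0$, and $V_{\mu}(f;B)\equiv\inf_{c}\int_{B}|f-c|^{2}d\mu$. Sums in $r$ and $\rho$ run over $2^{\mathbb{Z}}$. Since $0<s<1$, Young's inequality on $\mathbb{Z}$ gives
\begin{equation}\label{young}
\sum_{r}r^{-2s}\Big(\sum_{\rho}\min\{1,r/\rho\}\,\xi_{\rho}\Big)^{2}\lesssim\sum_{\rho}\rho^{-2s}\xi_{\rho}^{2}.
\end{equation}

\subsection{Equivalence of norms}

\begin{lemma}\label{equiv}
Let $f\in L_{\mathrm{loc}}^{2}(\mu)$ and let $\cD$ be a grid. If $Q\in\cD$ and $B$ is $Q$ or $3Q$, then
\begin{equation}\label{poincare}
V_{\mu}(f;B)\le\ell(Q)^{2s}\iint_{B\times B}|Df|^{2}\,d\Omega_{\mu,s}^{\cD}.
\end{equation}
For each fixed $\lambda\ge3$,
\[
\|Df\|_{L^{2}(\Omega_{\mu,s}^{\cD})}^{2}\approx\sum_{Q\in\cD}\ell(Q)^{-2s}V_{\mu}(f;\lambda Q)\approx\|f\|_{W^{s}(\mu)}^{2}.
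\]
\end{lemma}

\begin{proof}
If $I\sim I'$ and $I\times I'$ meets $B\times B$, then $\ell(I)\le\ell(Q)$ and $I\cup I'\subset B$. Hence
\[
V_{\mu}(f;B)=\frac{1}{2|B|_{\mu}}\int_{B}\int_{B}|Df|^{2}d\mu\,d\mu\le\sum_{\substack{I\sim I',\ I\cup I'\subset B\\ \ell(I)\le\ell(Q)}}\ell(I)^{2s}\iint_{I\times I'}|Df|^{2}d\Omega_{\mu,s}^{\cD}.
\]
This gives (\ref{poincare}). Multiplying by $\ell(Q)^{-2s}$ and summing a geometric series gives one half of the first equivalence for $\lambda=3$. The other half follows from
\[
\frac{1}{|Q\cup Q'|_{\mu}}\int_{Q}\int_{Q'}|Df|^{2}d\mu\,d\mu\le2V_{\mu}(f;3\pi Q),\qquad Q\sim Q'.
\]
Finally, $\lambda Q$ is contained in the triple of a cube of comparable size from any prescribed grid. This lets us change both $\lambda$ and the grid.
\end{proof}

\subsection{Sums of bumps}

A \emph{bump} on a cube $B$ is a function $\phi\ge0$ that vanishes off $B$ and for which $\sqrt{\phi}$ has Lipschitz constant $O(1/\ell(B))$. For instance, $\chi_{Q}$ is a bump on $5Q$.

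\begin{lemma}\label{synthesis}
Let $\phi_{B}$ be bumps on finitely many cubes $B$. Suppose that for each $\rho$ the cubes with $\rho\le\ell(B)<2\rho$ have uniformly bounded overlap. Then
\[
\Big\|\sum_{B}b_{B}\phi_{B}\Big\|_{W^{s}(\mu)}^{2}\lesssim\sum_{B}b_{B}^{2}\,\ell(B)^{-2s}\int\phi_{B}\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $f$ be the sum and $\Psi_{r}=\sum_{B}|b_{B}|\min\{1,r/\ell(B)\}\sqrt{\phi_{B}}$. Factoring a difference of squares gives $|Df(x,x')|\lesssim\Psi_{r}(x)+\Psi_{r}(x')$ on $Q\times Q'$, whenever $Q\sim Q'$ and $\ell(Q)=r$. Thus $\|f\|_{W^{s}(\mu)}^{2}\lesssim\sum_{r}r^{-2s}\int\Psi_{r}^{2}\,d\mu$. Now apply (\ref{young}) pointwise and use the bounded overlap.
\end{proof}

\subsection{Reduction to polynomial bumps}

Let $\varphi(x)=c\,\one_{[0,1)^{n}}(x)\prod_{i}x_{i}^{2}(1-x_{i})^{2}$, with $\int\varphi\,dx=1$. For $Q=z_{Q}+[0,\ell(Q))^{n}$ put $\varphi_{Q}(x)=\varphi((x-z_{Q})/\ell(Q))$. This is a bump on $Q$, and on $Q$ it is a polynomial of degree $4n$. For a finitely supported sequence $b=(b_{Q})_{Q\in\cD}$ define
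\[
\nu_{Q}\equiv\ell(Q)^{-s}|31Q|_{\sigma}^{1/2},\qquad\|b\|^{2}\equiv\sum_{Q}b_{Q}^{2}\nu_{Q}^{2},\qquad f_{b}\equiv\sum_{Q}b_{Q}\varphi_{Q}.
\]
Lemma \ref{synthesis} gives $\|f_{b}\|_{W^{s}(\sigma)}\lesssim\|b\|$.

\begin{lemma}\label{reduction}
Fix a truncation. If $\|T_{\sigma}f_{b}\|_{W^{t}(\omega)}\le C_{0}\|b\|$ for all grids and all finitely supported $b$, then (\ref{norm}) holds for this truncation with constant $O(C_{0})$.
\end{lemma}

\begin{proof}
Let $f\in L^{2}(\sigma)$ have compact support and finite Sobolev norm. Fix an integer $L$ with $L(1-s)\ge2$, and set $r_{k}=2^{-Lk}$. For the cubes $I\in\cD_{0}$ of side $r_{k}$, take a smooth nonnegative partition of unity $\zeta_{I}$, supported in $3I$, with $|\nabla\zeta_{I}|\lesssim1/r_{k}$. Put $S_{k}f=\sum_{\ell(I)=r_{k}}(E_{50I}^{\sigma}f)\zeta_{I}$. By Lemma \ref{equiv},
\begin{equation}\label{Sk}
\|f-S_{k}f\|_{L^{2}(\sigma)}^{2}\le\sum_{\ell(I)=r_{k}}V_{\sigma}(f;50I)\lesssim r_{k}^{2s}\|f\|_{W^{s}(\sigma)}^{2}.
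\end{equation}
Fix $k_{0}<k_{1}$. Let $u_{k_{0}}=S_{k_{0}}f$, let $u_{k}=S_{k}f-S_{k-1}f$ for $k_{0}<k\le k_{1}$, and let $u_{k}=0$ otherwise. Define
\[
N_{k}(y)=\sup_{|z-y|_{\infty}\le20r_{k}}\big(|u_{k}(z)|+r_{k}|\nabla u_{k}(z)|\big).
\]
Let $J\in\cD_{0}$ have side $r_{k}$. Boundedly many cubes $I$ affect $N_{k}$ on $J$, and they satisfy $J\subset50I\subset\lambda J$ with $\lambda=100\cdot2^{L}$. For these cubes and any constant $c$,
\[
|E_{50I}^{\sigma}f-c|^{2}\,|J|_{\sigma}\le\int_{\lambda J}|f-c|^{2}d\sigma .
\]
When $k>k_{0}$, subtracting $c$ from all the averages does not change $u_{k}$, so $\int_{J}N_{k}^{2}\,d\sigma\lesssim V_{\sigma}(f;\lambda J)$. When $k=k_{0}$ we take $c=0$. Therefore
\begin{equation}\label{Nk}
\sum_{k}r_{k}^{-2s}\int N_{k}^{2}\,d\sigma\lesssim\|f\|_{W^{s}(\sigma)}^{2}+r_{k_{0}}^{-2s}\|f\|_{L^{2}(\sigma)}^{2}.
\end{equation}

Let $\varphi^{j}=r_{j}^{-n}\varphi(\cdot/r_{j})$. Define $u_{k,k}=u_{k}$ and $u_{k,j+1}=u_{k,j}-\varphi^{j}\ast u_{k,j}$ for $j\ge k$. Each step at most doubles a local bound for the gradient, and $|u_{k,j+1}|$ is at most $Cr_{j}$ times a local bound for $|\nabla u_{k,j}|$. Since $\sum_{j\ge k}r_{j}\le2r_{k}$, we get
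\[
|u_{k,j}(z)|\lesssim2^{j-k}\frac{r_{j}}{r_{k}}N_{k}(y)\qquad\text{if }|z-y|_{\infty}\le16r_{k}.
\]
With $v_{j}=\sum_{k\le j}u_{k,j}$, it follows that $S_{k_{1}}f=\sum_{j\ge k_{0}}\varphi^{j}\ast v_{j}$. The series converges uniformly, with supports in one compact set.

The partial sum over $j\le j_{1}$ is the average, over $h\in[0,r_{k_{0}})^{n}$, of $f_{b^{h}}$. Here $b_{Q}^{h}=v_{j}(z_{Q})$ for $Q\in\cD_{0}+h$ of side $r_{j}$ with $k_{0}\le j\le j_{1}$, and $b_{Q}^{h}=0$ otherwise. The average of $\|b^{h}\|^{2}$ is at most a constant times
\[
\int\sum_{j}r_{j}^{-2s}\sup_{|z-y|_{\infty}\le16r_{j}}|v_{j}(z)|^{2}\,d\sigma(y)\lesssim\int\sum_{j}\Big(\sum_{k\le j}2^{k-j}r_{k}^{-s}N_{k}\Big)^{2}d\sigma,
\]
by the choice of $L$, and this is controlled by (\ref{Nk}). Apply the hypothesis and Minkowski's inequality. For a truncated kernel, convergence in $L^{2}(\sigma)$ implies pointwise convergence of the images under $T_{\sigma}$. So by Fatou's lemma and (\ref{Sk}) we may let $j_{1}\to\infty$ and then $k_{1}\to\infty$. Finally let $k_{0}\to-\infty$.
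\end{proof}

\section{Preliminaries: Carleson embeddings and positive operators}

\subsection{The matrix Carleson embedding}

For a finite family $(z_{I})$ in a Hilbert space, let $\Bes(z_{I})$ be the best constant $B$ in $\|\sum a_{I}z_{I}\|\le B(\sum a_{I}^{2})^{1/2}$. By duality it is also the best constant in $\sum\langle g,z_{I}\rangle^{2}\le B^{2}\|g\|^{2}$. The next lemma is a form of \cite[Theorem 1.1]{CuTr}, and the proof is a condensed version of theirs.

\begin{lemma}[Culiuc--Treil]\label{CT}
Let measurable sets $E_{I}$ be indexed by a finite tree of cubes, so that the sets attached to the children of $I$ are disjoint subsets of $E_{I}$. Let $\mathcal{U}\subset L^{2}(\mu)$ be a subspace of dimension at most $d$, and let $z_{I}\in U_{I}\equiv\one_{E_{I}}\mathcal{U}$. If
\[
\sum_{I\subset Q}\langle u,z_{I}\rangle^{2}\le B^{2}\|u\|^{2}\qquad\text{for all }Q\text{ and all }u\in U_{Q},
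\]
then $\Bes(z_{I})\le C_{d}B$.
\end{lemma}

\begin{proof}
Assume $B=1$. The left side of the hypothesis equals $\langle M_{Q}u,u\rangle$ for an operator $0\le M_{Q}\le1$ on $U_{Q}$. Fix $g\in L^{2}(\mu)$ and $0\le\lambda\le1$, and let $\Phi_{Q}\ge0$ be the maximum of
\[
2\langle g,u\rangle-\|u\|^{2}-\lambda\langle M_{Q}u,u\rangle,\qquad u\in U_{Q}.
\]
It is attained at $v_{Q}(\lambda)=(1+\lambda M_{Q})^{-1}g_{Q}$, where $g_{Q}$ is the projection of $g$ on $U_{Q}$. Restricting $v_{Q}(\lambda)$ to the sets attached to the children $Q'$ gives
\[
\Phi_{Q}\le\int_{E_{Q}\setminus\bigcup E_{Q'}}g^{2}\,d\mu+\sum_{Q'}\Phi_{Q'}-\lambda\langle v_{Q}(\lambda),z_{Q}\rangle^{2}.
\]
Summing, we obtain $\lambda\sum_{Q}\langle v_{Q}(\lambda),z_{Q}\rangle^{2}\le\|g\|^{2}$. Now $p_{Q}(\lambda)=\det(1+\lambda M_{Q})\langle v_{Q}(\lambda),z_{Q}\rangle$ is a polynomial of degree less than $d$, with $p_{Q}(0)=\langle g,z_{Q}\rangle$. The determinant is at most $2^{d}$. By equivalence of norms on polynomials,
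\[
\sum_{Q}p_{Q}(0)^{2}\le C_{d}\int_{0}^{1}\lambda\sum_{Q}p_{Q}(\lambda)^{2}\,d\lambda\le C_{d}4^{d}\|g\|^{2}.\qedhere
\]
\end{proof}

\subsection{Two positive operators}

Fix a grid and let $\Omega=\Omega_{\omega,t}^{\cD}$. Define
\[
\widehat{I}\equiv I\times3I,\qquad I^{\circ}\equiv\bigcup\{Q\times Q':Q\sim Q',\ \pi Q=I\},\qquad d\Gamma\equiv|x-x'|^{2}d\Omega .
\]
The box $\widehat{I}$ is the disjoint union of $I^{\circ}$ and the boxes of the children of $I$. Off the diagonal, it is the disjoint union of the sets $J^{\circ}$ with $J\subset I$. Since $t<1$,
\begin{equation}\label{Gamma}
\Gamma(\widehat{I})\lesssim\ell(I)^{2-2t}|I|_{\omega},\qquad\Gamma(I\times I')\approx\ell(I)^{2-2t}\min\{|I|_{\omega},|I'|_{\omega}\}\quad\text{for }I\sim I'.
\end{equation}
In particular $\mathcal{G}_{Q}\subset L^{2}(\Omega)$. We also put
\[
\sw_{Q}\equiv\ell(Q)^{-2t}\sum_{Q'\sim Q}\frac{|Q'|_{\omega}}{|Q\cup Q'|_{\omega}},\qquad\sW_{R}\equiv\sum_{Q\supset R}\sw_{Q}\lesssim\ell(R)^{-2t},
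\]
so that $\Omega(E\times(3R)^{c})=\sW_{R}|E|_{\omega}$ for $E\subset R$.

\begin{lemma}\label{lower}
Suppose $\tau_{I}\ge0$ and $\Gamma(\widehat{Q})\sum_{I\supset Q}\tau_{I}^{2}\le A$ for all $Q$. Then for $a_{I}\ge0$,
\[
\Big\|\sum_{I}a_{I}\tau_{I}\one_{\widehat{I}}\Big\|_{L^{2}(\Gamma)}^{2}\lesssim A\sum_{I}a_{I}^{2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{CT} with $d=1$ and monotone convergence, it suffices to show that
\[
\sum_{I\subset Q}\tau_{I}^{2}\,\Gamma(\widehat{I})^{2}=\sum_{J,J'\subset Q}\Gamma(J^{\circ})\Gamma(J'^{\circ})\sum_{J\cup J'\subset I\subset Q}\tau_{I}^{2}\lesssim A\,\Gamma(\widehat{Q}).
\]
By symmetry assume $\ell(J')\le\ell(J)$. If $J'\subset3J$, let $P$ be the ancestor of $J'$ of side $\ell(J)$. Every $I$ in the inner sum contains $P$, and there are at most $3^{n}$ choices of $P$ for each $J$. These pairs therefore contribute at most $3^{n}A\sum_{J\subset Q}\Gamma(J^{\circ})=3^{n}A\,\Gamma(\widehat{Q})$.

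Otherwise there are $P\sim P'$ inside $Q$ with $J\subset P$ and $J'\subset P'$, and every $I$ in the inner sum contains both $P$ and $P'$. By the hypothesis and (\ref{Gamma}), these pairs contribute at most
\[
A\sum_{\substack{P\sim P'\\P,P'\subset Q}}\min\{\Gamma(\widehat{P}),\Gamma(\widehat{P'})\}\lesssim A\sum_{\substack{P\sim P'\\P,P'\subset Q}}\Gamma(P\times P')\le A\,\Gamma(\widehat{Q}).\qedhere
\]
\end{proof}

\begin{lemma}\label{upper}
Suppose $\beta_{I}\ge0$ and $\sW_{R}|Q|_{\omega}\sum_{Q\subset I\subset R}\beta_{I}^{2}\le A$ for all $Q\subset R$. Then for $a_{I}\ge0$,
\[
\sum_{Q}\sw_{Q}\int_{Q}\Big(\sum_{I\subset Q}a_{I}\beta_{I}\one_{I}\Big)^{2}d\omega\lesssim A\sum_{I}a_{I}^{2}.
\]
\end{lemma}

\begin{proof}
For $\omega$-almost every $x$, all dyadic cubes containing $x$ have positive measure. Fix such an $x$. We claim that
\begin{equation}\label{pointwise}
\sW_{R}\sum_{x\in I\subset R}\beta_{I}^{2}|I|_{\omega}\lesssim A,\qquad R\ni x .
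\end{equation}
Assume $\sW_{R}>0$. Let $R_{0}=R$, and let $R_{i+1}$ be the largest cube with $x\in R_{i+1}\subset R_{i}$ and $|R_{i+1}|_{\omega}\le\frac12|R_{i}|_{\omega}$. The sequence may terminate. The cubes $I\subset R_{i}$ with $|I|_{\omega}>\frac12|R_{i}|_{\omega}$ contribute at most $2A\sW_{R}/\sW_{R_{i}}$ to (\ref{pointwise}). Since $\sW_{R_{i}}\ge\sW_{R}$, the claim will follow from $\sW_{R_{i+3^{n}}}\gtrsim4^{ti}\sW_{R}$.

Put $S=R_{i+3^{n}}$. The $3^{n}+1$ sets $R_{j}\cap3S$, for $i\le j\le i+3^{n}$, are nested nonempty unions of the $3^{n}$ cubes of side $\ell(S)$ in $3S$. So $R_{j}\cap3S=R_{j+1}\cap3S$ for some $i\le j<i+3^{n}$, and then $|R_{j}\setminus3S|_{\omega}\ge\frac12|R_{j}|_{\omega}$. The set $R_{j}\setminus3S$ is a union of cubes $Q'$ with $Q'\sim Q$ and $S\subset Q\subset R_{j}$. Hence
\[
\sW_{S}\ge\ell(R_{j})^{-2t}\frac{|R_{j}\setminus3S|_{\omega}}{|R_{j}|_{\omega}}\ge\tfrac12\,4^{ti}\ell(R)^{-2t}\gtrsim4^{ti}\sW_{R}.
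\]
This proves (\ref{pointwise}).

Muckenhoupt's form of Hardy's inequality \cite{Muc} says that nonnegative sequences on $\mathbb{Z}$ satisfy
\[
\sum_{k}w_{k}\Big(\sum_{j\ge k}\xi_{j}\sqrt{v_{j}}\Big)^{2}\le4\sup_{k}\Big\{\sum_{j\le k}w_{j}\sum_{j\ge k}v_{j}\Big\}\sum_{j}\xi_{j}^{2}.
\]
Apply it along the cubes containing $x$, with $v_{I}=\beta_{I}^{2}|I|_{\omega}$ and $\xi_{I}=a_{I}|I|_{\omega}^{-1/2}$, and integrate with respect to $d\omega(x)$.
\end{proof}

\subsection{The Muckenhoupt conditions in dyadic form}

From now on let
\[
\theta_{I}\equiv\ell(I)^{s-m}\big|15I\setminus\tfrac32I\big|_{\sigma}^{1/2},\qquad\tau_{I}\equiv\frac{\theta_{I}}{\ell(I)},\qquad\gamma_{I}\equiv\ell(I)^{-s}|5I|_{\sigma}^{1/2}\le\nu_{I}.
\]
The annuli $15I\setminus\frac32I$, for $Q\subset I\subset R$, cover $15R\setminus\frac32Q$ with bounded overlap, and $|y-c_{Q}|\approx\ell(I)$ on each of them. Thus, up to constants, (\ref{M1}) and (\ref{M2}) are equivalent to
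\begin{equation}\label{Adyadic}
\Gamma(\widehat{Q})\sum_{I\supset Q}\tau_{I}^{2}\lesssim\cA,\qquad\sW_{R}|Q|_{\omega}\sum_{Q\subset I\subset R}\theta_{I}^{2}\lesssim\cA .
\end{equation}
For $I\supset Q$ we have $|Q|_{\omega}\theta_{I}^{2}\lesssim A_{2}^{\alpha}\ell(I)^{2s}$. With (\ref{Gamma}) and $\sW_{R}\lesssim\ell(R)^{-2t}$, two geometric series give
\begin{equation}\label{classical}
\cA\lesssim A_{2}^{\alpha}\qquad\text{when }s=t .
\end{equation}

\section{Reduction of the proof to a paraproduct form}

In this section and the next we fix a grid and a truncation, and write $T=T_{\sigma}$. We assume that
\[
\fC\equiv\fT+\fT^{\ast}+\fT^{\ast\ast}+\sqrt{\cA}<\infty .
\]
Unmarked norms and inner products of functions of $(x,x')$ are those of $L^{2}(\Omega)$. When a function on $\Rn$ multiplies such a function, it is evaluated at $x$. Put
\[
X_{I}\equiv\one_{\widehat{I}}\,DT\chi_{I}.
\]

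\begin{proposition}\label{toparaproduct}
For every finitely supported $b$,
\[
\Big\|DTf_{b}-\sum_{I}b_{I}\varphi_{I}X_{I}\Big\|\lesssim\fC\|b\|.
\]
\end{proposition}

The rest of this section contains the proof. Write $f=f_{b}$. If $\gamma_{I}=0$ then $T\chi_{I}=0$, and terms containing $\gamma_{I}^{-1}$ are understood to be zero.

\subsection{Telescoping}

Define
\[
G_{r}=\sum_{\ell(Q)\ge r}b_{Q}\varphi_{Q},\qquad\Phi_{r}=\sum_{Q}|b_{Q}|\min\Big\{1,\frac{r}{\ell(Q)}\Big\}\one_{31Q},\qquad a_{I}^{2}=\ell(I)^{-2s}\int_{15I}\Phi_{\ell(I)}^{2}\,d\sigma .
\]
By (\ref{young}), $\sum_{I}a_{I}^{2}\lesssim\|b\|^{2}$. If $\ell(Q)\ge\ell(I)$ and $Q$ meets $15I$, then $15I\subset31Q$. Using the Lipschitz bound for the large bumps and the size bound for the small ones, we get
\begin{equation}\label{osc}
|f(y)-G_{r}(z)|+|f(y)-G_{2r}(z)|\lesssim\Phi_{r}(y),\qquad y,z\in15I,\quad r=\ell(I).
\end{equation}

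Let $h_{I}^{z}=(f-G_{\ell(I)}(z))\chi_{I}$. Suppose that $\ell(J)=2\ell(I)=2r$ and $I\subset3J$, so that $3I\subset4J$ and $5J\subset15I$. For $z,z'\in15I$,
\begin{equation}\label{step}
h_{J}^{z'}-h_{I}^{z}=\big(G_{r}(z)-G_{2r}(z')\big)\chi_{I}+e,\qquad e=\big(f-G_{2r}(z')\big)(\chi_{J}-\chi_{I}).
\end{equation}
The function $e$ vanishes off $15I\setminus3I$, and it vanishes on $4I$ when $J=\pi I$. By (\ref{osc}) and Cauchy--Schwarz,
\begin{equation}\label{stepbounds}
|G_{r}(z)-G_{2r}(z')|\,\gamma_{I}\lesssim a_{I},\qquad\|e\|_{L^{1}(\sigma)}\lesssim a_{I}\theta_{I}\ell(I)^{m}.
\end{equation}

Fix $(x,x')\in Q\times Q'$ with $Q\sim Q'$, and let $J=\pi Q$. Then $(x,x')\in\widehat{I}$ exactly when $I\supset J$. Since $h_{I}^{x}=f$ for all large $I\ni x$,
\[
f=h_{J}^{x}+\sum_{I\supset J}\big(h_{\pi I}^{x}-h_{I}^{x}\big).
\]
Apply (\ref{step}) to each summand. The coefficient of $\chi_{I}$ is $b_{I}\varphi_{I}(x)$. Also $|\nabla Te|\lesssim a_{I}\tau_{I}$ on $3I$, by (\ref{kernel}) and (\ref{stepbounds}).

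To estimate $Th_{J}^{x}(x)$, continue telescoping through the functions $h_{I}^{x}$ with $x\in I\subset Q$. To estimate $Th_{J}^{x}(x')$, use (\ref{step}) to pass from $h_{J}^{x}$ to $h_{Q'}^{x'}$, and then telescope through the $h_{I}^{x'}$ with $x'\in I\subset Q'$. Both processes end, because the truncation gives $Th_{I}^{z}(z)=0$ for small $I\ni z$. Altogether,
\begin{equation}\label{majorant}
\Big|DTf-\sum_{I}b_{I}\varphi_{I}X_{I}\Big|(x,x')\lesssim|x-x'|\sum_{I}a_{I}\tau_{I}\one_{\widehat{I}}(x,x')+H_{Q}(x)+H_{Q'}(x'),
\end{equation}
where
\[
H_{Q}=\sum_{I\subset Q}a_{I}\big(\gamma_{I}^{-1}|T\chi_{I}|+\theta_{I}\big)\one_{I}.
\]
The first term on the right of (\ref{majorant}) has norm $O(\sqrt{\cA}\,\|b\|)$, by Lemma \ref{lower} and (\ref{Adyadic}). Since $\Omega$ is symmetric, it remains to prove
\begin{equation}\label{local}
\sum_{Q}\sw_{Q}\int_{Q}H_{Q}^{2}\,d\omega\lesssim\fC^{2}\sum_{I}a_{I}^{2}.
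\end{equation}

\subsection{The local form}

On $I$ we have $\gamma_{I}^{-1}|T\chi_{I}|\le q_{I}+\beta_{I}$, where
\[
q_{I}=\gamma_{I}^{-1}|T\chi_{I}-E_{I}^{\omega}T\chi_{I}|\,\one_{I},\qquad\beta_{I}=\gamma_{I}^{-1}|E_{I}^{\omega}T\chi_{I}|.
\]
By (\ref{poincare}) and (\ref{test1}), $\int q_{I}^{2}\,d\omega\lesssim\fT^{2}\ell(I)^{2t}$. Cauchy--Schwarz over the scales bounds the contribution of the $q_{I}$ to (\ref{local}) by a constant times
\[
\sum_{Q}\ell(Q)^{-2t}\sum_{I\subset Q}\Big(\frac{\ell(Q)}{\ell(I)}\Big)^{t}a_{I}^{2}\,\fT^{2}\ell(I)^{2t}\lesssim\fT^{2}\sum_{I}a_{I}^{2}.
\]
Lemma \ref{upper} and (\ref{Adyadic}) handle the $\theta_{I}$. The same lemma handles the $\beta_{I}$ once we show that
\begin{equation}\label{beta}
\Omega(E)\sum_{Q\subset I\subset R}\beta_{I}^{2}\lesssim\fC^{2},\qquad E=Q\times(3R)^{c},\quad Q\subset R .
\end{equation}

Assume $\Omega(E)=\sW_{R}|Q|_{\omega}>0$. Let $\eta_{I}\le1$ be a bump on $2I$ that equals $1$ on $\frac32I$. On $I$ we have $|T(\chi_{I}-\eta_{I})|\lesssim\ell(I)^{-m}|5I\setminus\frac32I|_{\sigma}\le\gamma_{I}\theta_{I}$. Averaging over $Q$ gives
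\[
\beta_{I}\lesssim E_{Q}^{\omega}q_{I}+\theta_{I}+\gamma_{I}^{-1}|E_{Q}^{\omega}T\eta_{I}|.
\]
The first terms contribute to (\ref{beta}) at most $C\fT^{2}\sW_{R}\sum_{Q\subset I\subset R}\ell(I)^{2t}\lesssim\fT^{2}$. The second terms contribute $O(\cA)$. For the third terms, by duality it suffices to prove $\Omega(E)^{1/2}|E_{Q}^{\omega}T\phi|\lesssim\fC$ for
\[
\phi=\sum_{Q\subset I\subset R}\xi_{I}\gamma_{I}^{-1}\eta_{I},\qquad\sum\xi_{I}^{2}\le1 .
\]
This function vanishes off $2R$ and satisfies $\|\phi\|_{L^{1}(\sigma)}\lesssim\ell(R)^{s}|2R|_{\sigma}^{1/2}$. By Lemma \ref{synthesis}, $\|\phi\|_{W^{s}(\sigma)}\lesssim1$. Since $\iint_{E}T\phi(x)\,d\Omega=\Omega(E)E_{Q}^{\omega}T\phi$, condition (\ref{test2}) gives
\[
\Omega(E)^{1/2}|E_{Q}^{\omega}T\phi|\lesssim\fT^{\ast}+\Big(\iint_{E}|T\phi(x')|^{2}\,d\Omega\Big)^{1/2}.
\]
The set $E$ is the union of the sets $Q\times S'$ with $S'\sim S\supset R$. For these cubes $2R\subset2S\subset15S'\setminus\frac32S'$, and $\Omega(Q\times S')\le\Omega(S'\times S)\le\sW_{S'}|S'|_{\omega}$. Hence
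\[
\iint_{E}|T\phi(x')|^{2}\,d\Omega\lesssim\sum_{S\supset R}\sum_{S'\sim S}\Big(\frac{\ell(R)}{\ell(S)}\Big)^{2s}\sW_{S'}|S'|_{\omega}\,\theta_{S'}^{2}\lesssim\cA
\]
by (\ref{Adyadic}). This proves (\ref{beta}), and with it Proposition \ref{toparaproduct}.

\section{The corona decomposition and the paraproduct form}

\begin{proposition}\label{paraproduct}
For every finitely supported $b$, we have $\|\sum_{I}b_{I}\varphi_{I}X_{I}\|\lesssim\fC\|b\|$.
\end{proposition}

Distinct cubes of equal size have disjoint boxes. So we may assume that $b$ is supported on subcubes of a single cube $Q_{0}$ with $\ell(Q_{0})\ge2\Delta$. Then $T\chi_{Q_{0}}=T1$ on $3Q_{0}$. All dyadic cubes in this section lie in $Q_{0}$.

\subsection{Heavy and light cubes}

For $Q\ne Q_{0}$ put $\psi_{Q}=T(\chi_{\pi Q}-\chi_{Q})$ and $d_{Q}=|5\pi Q\setminus4Q|_{\sigma}$. Then
\begin{equation}\label{psi}
|\nabla^{j}\psi_{Q}|\lesssim\ell(Q)^{-m-j}d_{Q}\quad\text{on }3Q\text{ for }j\le n+4,\qquad d_{Q}^{1/2}\le\tau_{Q}\,\ell(Q)^{m+1-s}.
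\end{equation}
Let $N=2m+3$. Call $I$ \emph{heavy} if
\[
\ell(I)^{-N}|5I|_{\sigma}\ge\ell(Q)^{-N}|5Q|_{\sigma}\qquad\text{whenever }I\subset Q\subset Q_{0},
\]
and \emph{light} otherwise. The cube $Q_{0}$ is heavy. Let $\mathcal{S}$ be the set of light cubes with a heavy parent. For $S\in\mathcal{S}$, the corona $\mathcal{C}_{S}$ consists of those $I\subset S$ for which every $Q$ with $I\subset Q\subset S$ is light. The coronas partition the light cubes.

For $I\in\mathcal{C}_{S}$, the maximum of $\ell(Q)^{-N}|5Q|_{\sigma}$ over $Q\supset I$ is attained at $\pi S$. Taking $I=S$ gives $|5S|_{\sigma}\le2^{-N}|5\pi S|_{\sigma}$, and so $d_{S}\ge\frac12|5\pi S|_{\sigma}$. Consequently
\begin{equation}\label{light}
|5I|_{\sigma}\le\Big(\frac{\ell(I)}{\ell(S)}\Big)^{N}d_{S},\qquad I\in\mathcal{C}_{S}.
\end{equation}

We now modify the functions $X_{I}$. If $I$ is heavy, let $P_{I}$ be the Taylor polynomial of degree $n+3$ of $T1-T\chi_{I}$ at the center of $I$, and set
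\[
Y_{I}\equiv\one_{\widehat{I}}\,D(T1-P_{I}).
\]
For $S\in\mathcal{S}$, the box $\widehat{S}$ is partitioned off the diagonal by the sets $J^{\circ}$ with $J\in\mathcal{C}_{S}$ and the boxes $\widehat{F}$ of the maximal heavy cubes $F\subset S$. Set
\[
Y_{S}\equiv\sum_{J\in\mathcal{C}_{S}}\one_{J^{\circ}}X_{J}+\sum_{F}Y_{F},\qquad Y_{I}\equiv\one_{\widehat{I}}\,Y_{S}\quad\text{for }I\in\mathcal{C}_{S}.
\]

\begin{lemma}\label{modify}
Let $\widetilde{\tau}_{I}=\sum_{I\subset Q\subset Q_{0}}(\ell(I)/\ell(Q))^{1/2}\tau_{Q}$. For every $I$,
\begin{equation}\label{XY}
|X_{I}-Y_{I}|\lesssim\gamma_{I}\widetilde{\tau}_{I}\,|x-x'|\,\one_{\widehat{I}}.
\end{equation}
For $I\in\mathcal{C}_{S}$ we also have
\begin{equation}\label{rho}
\|X_{I}-Y_{I}\|^{2}\lesssim\rho_{I}\equiv\cA\,\ell(S)^{-1-2s}\,\ell(I)\,|5I|_{\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be heavy. On $3I$ we have $T1-T\chi_{I}=\sum_{I\subset Q\subsetneq Q_{0}}\psi_{Q}$. Taylor's theorem and (\ref{psi}) give
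\[
|X_{I}-Y_{I}|\lesssim|x-x'|\,\ell(I)^{n+3}\sum_{I\subset Q\subsetneq Q_{0}}\ell(Q)^{-m-n-4}d_{Q}.
\]
Heaviness gives $d_{Q}\lesssim(\ell(Q)/\ell(I))^{N}|5I|_{\sigma}$. Since $m+n+4>N$, it follows that
\begin{equation}\label{crude}
|X_{I}-Y_{I}|\lesssim|x-x'|\,\ell(I)^{-m-1}|5I|_{\sigma}.
\end{equation}
If instead we use the geometric mean of this bound for $d_{Q}$ and the one in (\ref{psi}), we obtain
\[
|X_{I}-Y_{I}|\lesssim|x-x'|\,\gamma_{I}\sum_{I\subset Q\subset Q_{0}}\Big(\frac{\ell(I)}{\ell(Q)}\Big)^{n+3+s-N/2}\tau_{Q}.
\]
The exponent exceeds $\frac12$, so (\ref{XY}) holds for heavy cubes.

Now let $I\in\mathcal{C}_{S}$. On $J^{\circ}$, where $J\in\mathcal{C}_{S}$ and $J\subset I$, we have $X_{I}-Y_{I}=\sum_{J\subset Q\subsetneq I}D\psi_{Q}$. On $\widehat{F}$, where $F\subset I$ is maximal heavy, we have $X_{I}-Y_{I}=\sum_{F\subset Q\subsetneq I}D\psi_{Q}+X_{F}-Y_{F}$. The parents of all these cubes $Q$ and $F$ belong to $\mathcal{C}_{S}$. By (\ref{psi}) and (\ref{crude}),
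\[
|X_{I}-Y_{I}|\lesssim|x-x'|\sum_{J\in\mathcal{C}_{S}:\ x\in J\subset I}\ell(J)^{-m-1}|5J|_{\sigma}.
\]
By (\ref{light}), $|5J|_{\sigma}\le|5I|_{\sigma}^{1/2}(\ell(J)/\ell(S))^{N/2}d_{S}^{1/2}$. Since $N/2-m-1=\frac12$, summing in $J$ gives
\[
|X_{I}-Y_{I}|\lesssim|x-x'|\,\gamma_{I}\tau_{S}\Big(\frac{\ell(I)}{\ell(S)}\Big)^{\frac12+s}.
\]
This implies (\ref{XY}). It also implies (\ref{rho}), because $\tau_{S}^{2}\Gamma(\widehat{S})\lesssim\cA$.
\end{proof}

Young's inequality gives $\sum_{I\supset Q}\widetilde{\tau}_{I}^{2}\lesssim\sum_{I\supset Q}\tau_{I}^{2}$. So Lemma \ref{lower} applies to $\widetilde{\tau}$, and
\begin{equation}\label{XYsum}
\Big\|\sum_{I}b_{I}\varphi_{I}(X_{I}-Y_{I})\Big\|\lesssim\sqrt{\cA}\,\|b\|.
\end{equation}
If $\nu_{I}=0$ then $X_{I}=Y_{I}=0$. Fix any finite set of cubes with $\nu_{I}>0$. Put $Z_{I}=\nu_{I}^{-1}\varphi_{I}Y_{I}$ for these cubes, and $Z_{I}=0$ for all others. By (\ref{XYsum}), Proposition \ref{paraproduct} follows from
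\begin{equation}\label{goal}
\Bes(Z_{I})\lesssim\fC .
\end{equation}
For $g\in\mathcal{G}_{Q}$, condition (\ref{test3}) and Lemma \ref{synthesis} give $|\langle DTf_{b},g\rangle|\lesssim\fT^{\ast\ast}\|b\|\|g\|$. Combine this with Proposition \ref{toparaproduct} and (\ref{XYsum}), and take the supremum over $b$ supported in the finite set. The result is
\begin{equation}\label{Ztest}
\Big(\sum_{I}\langle Z_{I},g\rangle^{2}\Big)^{1/2}\lesssim\fC\|g\|,\qquad g\in\mathcal{G}_{Q}.
\end{equation}
Below, Lemma \ref{CT} is always applied on a finite tree containing the relevant nonzero $Z_{I}$.

\subsection{A single corona}

\begin{lemma}\label{corona}
For each $S\in\mathcal{S}$, we have $\Bes(Z_{I}:I\in\mathcal{C}_{S})\lesssim\fC$.
\end{lemma}

\begin{proof}
All cubes in this proof belong to $\mathcal{C}_{S}$. Let $B$ be the constant to be estimated. It is finite, because only finitely many $Z_{I}$ are nonzero. Fix $\lambda\ge1$; the implied constants below do not depend on $\lambda$.

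Form the disjoint union of $\widehat{S}$, with the measure $Y_{S}^{2}\,d\Omega$, and of one copy of each $J\in\mathcal{C}_{S}$, with the measure $\lambda^{2}\rho_{J}\,dx/|J|$. Let $E_{I}$ consist of $\widehat{I}$ and the copies of the cubes $J\subset I$. A polynomial $p(x)$ of degree at most $4n$ defines a function on this space, whose norm on $E_{Q}$ is given by
\[
|||p|||_{Q}^{2}=\|pY_{Q}\|^{2}+\lambda^{2}\sum_{J\subset Q}\frac{\rho_{J}}{|J|}\int_{J}p^{2}\,dx .
\]
By (\ref{rho}), the term $J=Q$, and equivalence of norms on polynomials,
\begin{equation}\label{smallerror}
\|p(X_{Q}-Y_{Q})\|\lesssim\rho_{Q}^{1/2}\sup_{Q}|p|\lesssim\lambda^{-1}|||p|||_{Q}.
\end{equation}

Let $z_{I}=\nu_{I}^{-1}\varphi_{I}\one_{E_{I}}$. Restriction to $\widehat{S}$ shows that $B\le\Bes(z_{I})$. Let $z_{I}'$ be the restriction of $z_{I}$ to the added copies. Since $\sum_{J\subset I}\rho_{J}\lesssim\rho_{I}\le\cA\nu_{I}^{2}\,\ell(I)/\ell(S)$, the squared norm of $z_{I}'$ is $O(\lambda^{2}\cA\,\ell(I)/\ell(S))$. The $z_{I}'$ of one generation have disjoint supports. Summing over generations gives $\Bes(z_{I}')\lesssim\lambda\sqrt{\cA}$.

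We now verify the hypothesis of Lemma \ref{CT}. For $I\subset Q$, the inner product of $p\one_{E_{Q}}$ with $z_{I}$ in the new space equals
\[
\langle pX_{Q},Z_{I}\rangle+\langle p(Y_{Q}-X_{Q}),Z_{I}\rangle+\langle p\one_{E_{Q}},z_{I}'\rangle .
\]
Here $pX_{Q}\in\mathcal{G}_{Q}$, and $\|pX_{Q}\|\lesssim|||p|||_{Q}$ by (\ref{smallerror}). By (\ref{Ztest}), (\ref{smallerror}) and the bound for $\Bes(z_{I}')$, the $\ell^{2}$ norm in $I$ of these inner products is at most
\[
C\big(\fC+\lambda^{-1}B+\lambda\sqrt{\cA}\big)|||p|||_{Q}.
\]
Lemma \ref{CT} yields $B\le C'(\fC+\lambda^{-1}B+\lambda\sqrt{\cA})$. Take $\lambda=\max\{1,2C'\}$ and absorb the middle term.
\end{proof}

\subsection{Orthogonality of the coronas}

Let $U_{I}\subset\mathcal{G}_{I}$ be the span of the functions $\one_{\widehat{I}}\,p\,Du$, where $\deg p\le4n$ and $u$ is $T1$ or a polynomial of degree at most $n+3$. Thus $U_{I}=\one_{\widehat{I}}U_{Q_{0}}$. Let $\mathsf{P}_{I}$ be the orthogonal projection on $U_{I}$. For $I\subset Q$ and $g\in U_{Q}$ we have $\langle\mathsf{P}_{I}Z_{I},g\rangle=\langle Z_{I},g\rangle$. So (\ref{Ztest}) and Lemma \ref{CT} give
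\begin{equation}\label{projected}
\Bes(\mathsf{P}_{I}Z_{I})\lesssim\fC .
\end{equation}

Put $Z_{I}^{\perp}=Z_{I}-\mathsf{P}_{I}Z_{I}$. Since $\varphi_{I}$ is a polynomial of degree $4n$ on $I$, we have $Z_{I}^{\perp}=0$ for heavy $I$. We claim that $Z_{I}^{\perp}$ and $Z_{I'}^{\perp}$ are orthogonal when $I$ and $I'$ lie in different coronas. This is clear if the cubes are disjoint. If $I'\subset I$, then $I'\subset F$ for a maximal heavy cube $F\subset I$. On $\widehat{F}$ we have $Y_{I}=D(T1-P_{F})$, so $\one_{\widehat{I'}}Z_{I}^{\perp}\in U_{I'}$. Since $Z_{I'}^{\perp}$ is supported in $\widehat{I'}$ and orthogonal to $U_{I'}$, the claim follows. Hence
\[
\Bes(Z_{I}^{\perp})=\sup_{S\in\mathcal{S}}\Bes(Z_{I}^{\perp}:I\in\mathcal{C}_{S})\lesssim\fC,
\]
by Lemma \ref{corona} and (\ref{projected}). Together with (\ref{projected}) this proves (\ref{goal}), and so Proposition \ref{paraproduct}.

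\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{synthesis} gives $\fT\lesssim\fN$. Cauchy--Schwarz and Lemma \ref{equiv} give $\fT^{\ast}+\fT^{\ast\ast}\lesssim\fN$. Conversely, Propositions \ref{toparaproduct} and \ref{paraproduct} give $\|T_{\sigma}f_{b}\|_{W^{t}(\omega)}\lesssim\fC\|b\|$ for every grid and truncation. Hence $\fN\lesssim\fC$ by Lemma \ref{reduction}. With (\ref{classical}), this proves part (2). Part (1) follows by applying part (2) to each component of $\mathbf{R}^{\alpha}$ and using Lemma \ref{necessity} in the appendix.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $\varrho=2^{-n/(n-2s)}<\frac12$. Start with $\mathcal{K}_{0}=\{[0,1)^{n}\}$, and obtain $\mathcal{K}_{k+1}$ by replacing each $B\in\mathcal{K}_{k}$ with its $2^{n}$ corner cubes of side $\varrho\,\ell(B)$. Then $\sum_{B\in\mathcal{K}_{k}}\ell(B)^{n-2s}=1$. There is $1<\lambda<2$ such that, for each $k$, the cubes $\lambda B$ with $B\in\mathcal{K}_{k}$ are disjoint. Put
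\[
E_{k}=4^{k}e_{1}+\bigcup_{B\in\mathcal{K}_{k}}B,\qquad E=\bigcup_{k\ge1}E_{k},\qquad w=1+\one_{E}.
\]
Both Sobolev norms are equivalent to the usual $\dot{H}^{s}$ norm, which we denote here by $\|\cdot\|$. By (\ref{classical}), $\cA<\infty$.

The set function $\|\one_{A}\|^{2}$ is subadditive. Since $s<\frac12$, it is $O(r^{n-2s})$ on rectangular boxes with sides at most $r$. A cube of side at most $\varrho^{j}$ meets boundedly many cubes of $\mathcal{K}_{j}$. It follows that $\|\one_{E_{k}\cap I}\|^{2}\lesssim\min\{1,\ell(I)\}^{n-2s}$ for every cube $I$. Also $I$ meets $O(1+\log_{+}\ell(I))$ of the sets $E_{k}$. Hence $\|w\one_{I}\|\lesssim\ell(I)^{n/2-s}$. The same bound holds for $w\chi_{I}$, which is the product of the bounded functions $w\one_{5I}$ and $\chi_{I}$. The truncated Riesz transforms have uniformly bounded Fourier multipliers. So $\fT<\infty$, and the first inequality in (\ref{SWtests}) holds.

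Let $\frac1q=\frac12-\frac sn$, and let $u$ be a component of $\mathbf{R}_{\sigma}f$. The uniform $L^{q}$ bound for the truncations and the Sobolev embedding give $\|u\|_{L^{q}}\lesssim\|f\|$. By H\"older's inequality, $\int_{I}|u|\,dx\lesssim\ell(I)^{s}|I|^{1/2}\|f\|$, which is the second inequality in (\ref{SWtests}). In the same way, for $Q\subset R$,
\[
\iint_{Q\times(3R)^{c}}|Du|\,d\Omega\lesssim\frac{1}{\ell(R)^{2s}}\int_{Q}|u|\,dx+|Q|\int_{(3R)^{c}}\frac{|u(x')|\,dx'}{|x'-c_{R}|^{n+2s}}\lesssim\frac{|Q|^{1/2}}{\ell(R)^{s}}\|f\|.
\]
Since $\Omega(Q\times(3R)^{c})\approx|Q|\,\ell(R)^{-2s}$, this shows that $\fT^{\ast}<\infty$.

Finally, let $\phi_{B}$ be a bump on $\lambda B$ equal to $1$ on $B$, and put
\[
f_{k}(x)=\frac1k\sum_{j=1}^{k}\sum_{B\in\mathcal{K}_{j}}\phi_{B}(x-4^{k}e_{1}).
\]
Lemma \ref{synthesis} gives $\|f_{k}\|^{2}\lesssim1/k$. On the other hand $wf_{k}=f_{k}+\one_{E_{k}}$, and
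\[
\|\one_{E_{k}}\|^{2}\gtrsim\sum_{B\in\mathcal{K}_{k}}\int_{B}\int_{\lambda B\setminus B}\frac{dx'\,dx}{|x-x'|^{n+2s}}\gtrsim1 .
\]
The multipliers of the truncations converge to a nonzero multiple of $\xi/|\xi|$. By Fatou's lemma, $\fN\|f_{k}\|\gtrsim\|wf_{k}\|\gtrsim1$ for large $k$. Thus $\fN=\infty$.
\end{proof}

\section{Appendix: necessity of the Muckenhoupt conditions}

\begin{lemma}\label{necessity}
For the vector Riesz transform $\mathbf{R}^{\alpha}$ we have $\sqrt{\cA}\lesssim\fT+\fT^{\ast}+\fT^{\ast\ast}$.
\end{lemma}

\subsection{A single scale}

\begin{lemma}\label{single}
Let $0<\eta<1$ and $r>0$. Let $E\subset\Rn\times\Rn$ and $F\subset\Rn$ be Borel sets such that
\[
|x-x'|\ge\eta r\quad\text{and}\quad\eta r\le|x-y|\le r/\eta\qquad\text{for all }(x,x')\in E,\ y\in F.
\]
Then $\Omega(E)\,|F|_{\sigma}\,r^{2s-2m}\le C_{\eta}\fT^{2}$.
\end{lemma}

\begin{proof}
Assume $E\ne\emptyset$; constants may depend on $\eta$. By Fatou's lemma, (\ref{test1}) also holds with $\Delta=\infty$. Cover $F$ by boundedly many dyadic cubes $I$ of side about $\eta'r$, each containing a point $y_{I}\in F$. Here $\eta'$ is small in terms of $\eta$. Fix one such $I$. We claim that at each $(x,x')\in E$,
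\begin{equation}\label{reverse}
|D\mathbf{R}_{\sigma}^{\alpha}\chi_{I}(x,x')|\gtrsim r^{-m}\int\chi_{I}\,d\sigma
\end{equation}
for at least one of the truncations $\delta=\eta r/4$ and $\delta=\eta r/32$.

If $|x'-y_{I}|\le\eta r/8$, use the first. For $y\in5I$ the truncated kernel vanishes at $x'-y$, and at $x-y$ it is close to $\mathbf{K}(x-y_{I})$. This gives (\ref{reverse}).

Otherwise use the second, which changes neither $\mathbf{K}(x-y)$ nor $\mathbf{K}(x'-y)$ for $y\in5I$. Setting $\mathbf{K}(\infty)=0$ makes $\mathbf{K}$ continuous and injective on the compact set $\{|z|\ge\eta/16\}\cup\{\infty\}$. By compactness and scaling, $|\mathbf{K}(x-y_{I})-\mathbf{K}(x'-y_{I})|\gtrsim r^{-m}$. Uniform continuity then gives (\ref{reverse}) if $\eta'$ is small.

Square (\ref{reverse}), integrate over $E$, and use (\ref{test1}) for the two truncations. This gives $\Omega(E)r^{2s-2m}\int\chi_{I}\,d\sigma\lesssim\fT^{2}$. Now sum over $I$.
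\end{proof}

\subsection{Proof of Lemma \ref{necessity}}

Fix $Q$, and a small $\varepsilon>0$ depending only on $n$ and $\alpha$. Let $F$ be a bounded Borel set at positive distance from $c_{Q}$, and let $k\in\{m,m+1\}$. Put
\[
f=\sum_{B}\ell(B)^{2s-k}\chi_{B},\qquad\Sigma=\int f(y)\,|y-c_{Q}|^{-k}\,d\sigma(y),
\]
where $B$ runs over the dyadic cubes that meet $F$ and satisfy $\varepsilon|c_{B}-c_{Q}|\le\ell(B)\le4\varepsilon|c_{B}-c_{Q}|$. These finitely many cubes cover $F$. By Lemma \ref{synthesis},
\begin{equation}\label{Sigma}
\|f\|_{W^{s}(\sigma)}^{2}\lesssim\Sigma<\infty,\qquad\int_{F}|y-c_{Q}|^{2s-2k}\,d\sigma\lesssim\Sigma .
\end{equation}
Each $y$ in the support of $f$ lies within $C_{n}\varepsilon|y-c_{Q}|$ of $F$. We choose a truncation that does not alter the kernel at the pairs where a lower bound is needed.

\emph{Condition (\ref{M2}).} Let $E=Q\times(3R)^{c}$. Lemma \ref{single} with $r=\ell(R)$ controls the part of the integral where $|y-c_{Q}|\ge\varepsilon\ell(R)$. The rest is covered by the $2n$ sets
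\[
F=\big\{y\notin\tfrac32Q:\ |y-c_{Q}|<\varepsilon\ell(R),\ \pm(y-c_{Q})_{i}=|y-c_{Q}|_{\infty}\big\}.
\]
Fix one of them and take $k=m$. For $(x,x')\in E$ and $y$ in the support of $f$,
\[
\mp\mathbf{K}_{i}(x-y)\ge c|y-c_{Q}|^{-m},\qquad|\mathbf{K}_{i}(x'-y)|\le C\varepsilon^{m}|y-c_{Q}|^{-m},
\]
with $c$ and $C$ independent of $\varepsilon$. So $\mp D(\mathbf{R}_{\sigma}^{\alpha}f)_{i}\gtrsim\Sigma$ on $E$. Then (\ref{test2}) and (\ref{Sigma}) give $\Sigma\,\Omega(E)\lesssim\fT^{\ast}\Sigma^{1/2}\Omega(E)^{1/2}$. Hence $\Sigma\,\Omega(E)\lesssim(\fT^{\ast})^{2}$, which proves (\ref{M2}).

\emph{Condition (\ref{M1}).} First consider the region $|y-c_{Q}|\ge\ell(Q)/\varepsilon$. Cover it by boundedly many cones with vertex $c_{Q}$ and aperture $\varepsilon$. Let $F$ be a bounded part of the region inside one cone, let the unit vector $e$ be the axis of that cone, and take $k=m+1$. The matrix $M=\mathrm{Id}-(m+1)ee^{\mathsf{T}}$ is invertible, since $m>0$. For $z\in3Q$ and $y$ in the support of $f$,
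\[
\nabla\mathbf{K}(z-y)=|y-c_{Q}|^{-m-1}\big(M+O(\varepsilon)\big).
\]
Therefore
\[
D\mathbf{R}_{\sigma}^{\alpha}f(x,x')\cdot M(x-x')\gtrsim\Sigma\,|x-x'|^{2}\qquad\text{on }\widehat{Q}.
\]
The components of $\one_{\widehat{Q}}M(x-x')$ belong to $\mathcal{G}_{Q}$. Integrating and using (\ref{test3}) and (\ref{Sigma}), we get $\Sigma\,\Gamma(\widehat{Q})\lesssim(\fT^{\ast\ast})^{2}$. Exhausting the cones gives
\begin{equation}\label{far}
\Gamma(\widehat{Q})\int_{|y-c_{Q}|\ge\ell(Q)/\varepsilon}|y-c_{Q}|^{2s-2m-2}\,d\sigma\lesssim(\fT^{\ast\ast})^{2}.
\end{equation}

It remains to treat $F=\{y\notin\frac32Q:|y-c_{Q}|<\ell(Q)/\varepsilon\}$. Fix $j$ with $2^{-j}\le\varepsilon/4$. Split $\widehat{Q}$ into the boxes $\widehat{J}$ of the subcubes of side $2^{-j}\ell(Q)$ and a remainder $E$. For $y\in F$ we have $|y-c_{J}|\approx|y-c_{Q}|$ and $|y-c_{J}|\ge\ell(J)/\varepsilon$. So each $\widehat{J}$ is handled by (\ref{far}) for $J$. On $E$ we have $|x-x'|\approx\ell(Q)$, and Lemma \ref{single} applies with $r=\ell(Q)$. This proves (\ref{M1}) and completes the proof. \qed

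\end{document}
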